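\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The sign change of the shadow kink]{A short proof that the Painlev\'{e}-II profile of the shadow kink changes sign once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sourdis' theorem that the shadow kink, a defect in a model of light-matter interaction in nematic liquid crystals, has as its local profile a solution of the Painlev\'{e}-II equation with exactly one sign change. The proof determines the sign of a single quantity that obeys a first order linear equation. It also removes the extra smoothness assumption from the original statement.
\end{abstract}
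\maketitle

\section{Introduction}

In the model of an illuminated nematic liquid crystal studied by Clerc, D\'{a}vila, Kowalczyk, Smyrnelis and Vidal-Henriquez \cite{CDKSV}, the state of the sample is a minimizer $v_\epsilon$ in $H^1(\mathbb{R})$ of
\[
E(v)=\int_{\mathbb{R}}\Big(\frac{\epsilon}{2}(v')^2-\frac{\mu}{2\epsilon}v^2+\frac{1}{4\epsilon}v^4-afv\Big)dx,
\]
where $a>0$ is fixed and $\epsilon>0$ is small. Minimizers exist and are $C^2$ solutions of
\begin{equation}\label{eqV}
\epsilon^2v''+\mu(x)v-v^3+\epsilon af(x)=0,\qquad x\in\mathbb{R},
\end{equation}
under the standing assumptions
\begin{equation}\label{eqHyp}
\left\{\begin{array}{l}
\mu\in C^1(\mathbb{R})\cap L^\infty(\mathbb{R})\text{ is even},\quad \mu'<0\text{ on }(0,\infty),\\[2pt]
\mu\text{ vanishes at a point }\xi>0,\\[2pt]
f\in C(\mathbb{R})\cap L^1(\mathbb{R})\cap L^\infty(\mathbb{R})\text{ is odd},\quad f>0\text{ on }(0,\infty).
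\end{array}\right.
\end{equation}
The minimizer is called a \emph{shadow kink} in the regime\footnote{This is the threshold of \cite{CDKSV}. In \cite[(1.3)]{S} the weight $\sqrt{\mu}$ is misprinted as $\mu$; it appears correctly in \cite[Sec.~3]{S}.}
\begin{equation}\label{eqA}
0<a<a_*:=\inf_{x\in(-\xi,0]}\frac{\sqrt{2}\,\mu(x)^{3/2}}{3\int_{-\xi}^x|f|\sqrt{\mu}}.
\end{equation}

Let us recall from \cite[Thms.~1.1 and 1.2]{CDKSV} how it behaves as $\epsilon\to0$, after replacing $v_\epsilon(x)$ by $-v_\epsilon(-x)$ if necessary. We write
\[
m=\mu'(-\xi)>0,\qquad \alpha=\frac{af(-\xi)}{\sqrt{2}\,m}<0,\qquad x_\epsilon(s)=-\xi-m^{-1/3}\epsilon^{2/3}s.
\]
\begin{itemize}
\item[(A)] For small $\epsilon$, the function $v_\epsilon$ has a single zero $\rho_\epsilon$. It is negative to the left of $\rho_\epsilon$ and positive to the right, and $\rho_\epsilon\to-\xi$.
\item[(B)] For each fixed $x\in(-\xi,\xi)$, we have $v_\epsilon(x+\epsilon\,\cdot)\to\sqrt{\mu(x)}$ in $C^1_{loc}(\mathbb{R})$. In particular, $v_\epsilon(x)\to\sqrt{\mu(x)}$ and $\epsilon v_\epsilon'(x)\to0$.
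\item[(C)] Every sequence $\epsilon\to0$ has a subsequence along which
\begin{equation}\label{eqBlow}
y_\epsilon(s):=-\frac{v_\epsilon(x_\epsilon(s))}{\sqrt{2}\,(m\epsilon)^{1/3}}\to Y(s)\quad\text{in }C^1_{loc}(\mathbb{R}).
\end{equation}
The limit is bounded as $s\to+\infty$, and is a minimizing solution of the Painlev\'{e}-II equation
\begin{equation}\label{eqPII}
Y''=sY+2Y^3+\alpha,\qquad s\in\mathbb{R}.
\end{equation}
\end{itemize}
Here \emph{minimizing} means that no perturbation supported in a bounded interval $I$ lowers the energy
\[
\mathcal{E}_I(Y)=\int_I\Big(\frac12(Y')^2+\frac s2Y^2+\frac12Y^4+\alpha Y\Big)ds.
\]

These facts do not say whether the zero of $v_\epsilon$ survives the passage to the limit in \eqref{eqBlow}. Equation \eqref{eqPII} has a positive minimizing solution $Y_+$, and the difficulty is to exclude it as the profile. This was left open in \cite{CDKSV}. Sourdis \cite[Thm.~1.1]{S} settled it by proving the next theorem under the additional assumption that $\mu$ and $f$ are $C^2$ near $-\xi$. The purpose of this note is to give a much shorter proof, which does without that assumption.

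\begin{thm}\label{thmMain}
Assume \eqref{eqHyp} and \eqref{eqA}. Then every limit $Y$ in \eqref{eqBlow} changes sign exactly once. More precisely, $Y$ has a single zero $\sigma$, and $Y'(\sigma)>0$.
\end{thm}

As in \cite{S}, a special choice of $\mu$ and $f$ turns this into an existence result.

\begin{cor}\label{corEx}
For each $\alpha\in(-\frac12,0)$, equation \eqref{eqPII} has a minimizing solution $Y$ that changes sign exactly once and satisfies
\begin{equation}\label{eqAsym}
Y(s)=-\sqrt{|s|/2}+O(|s|^{-1})\ \text{ as }s\to-\infty,\qquad Y(s)\sim\frac{|\alpha|}{s}\ \text{ as }s\to+\infty.
\end{equation}
\end{cor}

Solutions with this behaviour were obtained by Riemann--Hilbert methods in \cite{CKV}, and by shooting, for small $|\alpha|$, in \cite{T}. Those works concern \eqref{eqPII} alone and do not identify the limit in \eqref{eqBlow}. The only earlier proof of Theorem \ref{thmMain} that we know of is the one in \cite{S}. It divides $v_\epsilon$ by a negative solution of \eqref{eqV}, in the manner of \cite{LM}, and uses fine estimates for that solution which rest on the nondegeneracy of $Y_+$. It then makes a second blow-up at $\rho_\epsilon$, controls the tails of the resulting layer by barriers and sweeping, and evaluates an energy identity term by term.

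Our proof needs none of these steps, and takes nothing from earlier work beyond the setting (A)--(C). We show that
\[
P_\epsilon=\sqrt{2}\,\epsilon v_\epsilon'+v_\epsilon^2-\mu
\]
is positive in a fixed neighbourhood of $-\xi$. In the limit this gives $p:=2Y'+2Y^2+s\geq0$, an inequality that a nonnegative profile cannot satisfy.

The function $p$ is classical. It is twice the momentum in the Hamiltonian form of Painlev\'{e}-II, and it is the denominator in a B\"{a}cklund transformation; see \cite{O}. To count poles of Painlev\'{e} transcendents, Dai and Hu \cite[Lemma~1]{DH} used the fact that $p$ can cross zero in only one direction. They also noted, from known asymptotics, that $p$ changes sign for $Y_+$ when $-\frac12<\alpha<0$ \cite[Sec.~3.2]{DH}. The expression $P_\epsilon$ comes from Bogomol'nyi's completion of the square \cite{B}, which has been applied to kinks in inhomogeneous media, for instance in \cite{ARW}. What we add is the observation that the one-way crossing already holds for \eqref{eqV}, on an interval independent of $\epsilon$. It therefore carries information from the outer limit (B) directly to the inner limit (C).

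Section \ref{secMain} contains the proof of Theorem \ref{thmMain}, followed by a remark on the variational meaning of $P_\epsilon$ and $p$. The corollary is proved in Section \ref{secCor}.

\section{Proof of the main result}\label{secMain}
\subsection{Proof of Theorem \ref{thmMain}}

Following \cite{S}, we deduce the theorem from a bound on the position of the zero.

\begin{thm}\label{thmZero}
Assume \eqref{eqHyp} and \eqref{eqA}. Then every limit $Y$ in \eqref{eqBlow} satisfies
\begin{equation}\label{eqp}
p:=2Y'+2Y^2+s\geq0\quad\text{on }\mathbb{R},
\end{equation}
and $\rho_\epsilon+\xi=O(\epsilon^{2/3})$ as $\epsilon\to0$.
\end{thm}

\begin{proof}
The function $P_\epsilon=\sqrt{2}\,\epsilon v_\epsilon'+v_\epsilon^2-\mu$ is $C^1$. Differentiating it and using \eqref{eqV}, we get
\begin{equation}\label{eqKey}
P_\epsilon'=\frac{\sqrt{2}}{\epsilon}\,v_\epsilon P_\epsilon-g,\qquad\text{where }g=\mu'+\sqrt{2}\,af.
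\end{equation}
Let $x\downarrow-\xi$ in the quotient in \eqref{eqA}. L'H\^{o}pital's rule gives $a<a_*\leq m/(\sqrt{2}\,|f(-\xi)|)$, and hence
\begin{equation}\label{eqHalf}
g(-\xi)=m(1+2\alpha)>0.
\end{equation}
Since $g$ is continuous, we can fix $x_0<-\xi<x_1<x_2<0$ such that $g>0$ on $[x_0,x_2]$.

We claim that $P_\epsilon>0$ on $[x_0,x_1]$ for all small $\epsilon$. By \eqref{eqKey}, $P_\epsilon'<0$ at every zero of $P_\epsilon$ in $[x_0,x_2]$. So if $P_\epsilon\leq0$ at some point of $[x_0,x_1]$, then $P_\epsilon\leq0$ on all of $[x_1,x_2]$. On this interval $v_\epsilon>0$ for small $\epsilon$, by (A). Hence \eqref{eqKey} gives $P_\epsilon'\leq-g$ there, and
\[
P_\epsilon(x_2)\leq-\int_{x_1}^{x_2}g\,dx<0.
\]
This bound does not depend on $\epsilon$, whereas $P_\epsilon(x_2)\to0$ by (B). The claim follows.

For fixed $s$ and small $\epsilon$, the point $x_\epsilon(s)$ lies in $[x_0,x_1]$. Therefore, along any sequence for which \eqref{eqBlow} holds,
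\[
0<\frac{P_\epsilon(x_\epsilon(s))}{(m\epsilon)^{2/3}}
=2y_\epsilon'(s)+2y_\epsilon^2(s)-\frac{\mu(x_\epsilon(s))}{(m\epsilon)^{2/3}}\longrightarrow p(s).
\]
This proves \eqref{eqp}.

Now set $\sigma_\epsilon=-m^{1/3}\epsilon^{-2/3}(\rho_\epsilon+\xi)$. By (A),
\begin{equation}\label{eqSign}
y_\epsilon<0\ \text{ on }(-\infty,\sigma_\epsilon),\qquad y_\epsilon>0\ \text{ on }(\sigma_\epsilon,\infty).
\end{equation}
If $\sigma_\epsilon$ were unbounded as $\epsilon\to0$, then (C) would yield a limit $Y$ with either $Y\geq0$ on $\mathbb{R}$ or $Y\leq0$ on $\mathbb{R}$.

If $Y\geq0$, then \eqref{eqPII}, \eqref{eqp} and \eqref{eqHalf} give
\[
p'=2Yp+1+2\alpha\geq1+2\alpha>0\quad\text{on }\mathbb{R}.
\]
Thus $p(s)\to-\infty$ as $s\to-\infty$, contrary to \eqref{eqp}.

If $Y\leq0$, then \eqref{eqPII} gives $Y''\leq\alpha<0$ on $[0,\infty)$. Thus $Y(s)\to-\infty$ as $s\to+\infty$, contrary to (C).

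Hence $\sigma_\epsilon$ is bounded, that is, $\rho_\epsilon+\xi=O(\epsilon^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Theorem \ref{thmZero}, we may pass to a further subsequence so that $\sigma_\epsilon\to\sigma\in\mathbb{R}$. By \eqref{eqSign}, $Y\leq0$ on $(-\infty,\sigma]$ and $Y\geq0$ on $[\sigma,\infty)$. Since $\alpha\neq0$, the function $Y$ cannot vanish on an interval. So it changes sign exactly once.

Any zero other than $\sigma$ would be a local extremum. For the more precise assertion, it is therefore enough to exclude a point $s_0$ with $Y(s_0)=Y'(s_0)=0$. At such a point $Y''(s_0)=\alpha<0$, so $Y$ is negative just to the right of $s_0$, and $s_0<\sigma$. Moreover, $s_0=p(s_0)\geq0$. Hence $Y''\leq\alpha<0$ on $[s_0,\sigma]$ by \eqref{eqPII}. This gives $Y(\sigma)<0$, although $Y(\sigma)=0$.
\end{proof}

\begin{rem}
One is led to $P_\epsilon$ and $g$ by completing the square in the energy. For $v=v_\epsilon$, the integrand of $E$ equals
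\[
\frac{P_\epsilon^2-\mu^2}{4\epsilon}-\frac{gv}{\sqrt{2}}+\frac{1}{\sqrt{2}}\Big(\mu v-\frac{v^3}{3}\Big)'.
\]
The same device addresses a point raised in the introduction of \cite{S}, namely how to check the minimality of the sign-changing solution directly, as with a calibration. If $Y$ solves \eqref{eqPII} and $\phi\in C_c^\infty(I)$, then
\begin{align*}
\mathcal{E}_I(Y+\phi)-\mathcal{E}_I(Y)
&=\int_I\frac12\Big((\phi')^2+(s+6Y^2)\phi^2+4Y\phi^3+\phi^4\Big)ds\\
&=\int_I\frac12\Big((\phi'+2Y\phi+\phi^2)^2+p\,\phi^2\Big)ds,
\end{align*}
because the two integrands differ by $(Y\phi^2+\phi^3/3)'$. Thus \eqref{eqp} by itself implies that $Y$ is minimizing.
\end{rem}

\section{Proof of Corollary \ref{corEx}}\label{secCor}

\begin{proof}
As in \cite{S}, we use the case $f=-\mu'/2$ singled out in \cite{CDKSV}. Take $\mu(x)=e^{-x^2}-\frac12$ and $f(x)=xe^{-x^2}$, which satisfy \eqref{eqHyp}. Then $3\int_{-\xi}^x|f|\sqrt{\mu}=\mu(x)^{3/2}$ on $(-\xi,0]$, so $a_*=\sqrt{2}$. As $a$ runs through $(0,a_*)$, the number $\alpha=-a/(2\sqrt{2})$ runs through $(-\frac12,0)$. For each such $\alpha$, (C) and Theorem \ref{thmMain} give a minimizing solution $Y$ that changes sign exactly once.

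By \cite[Thm.~1.3(ii)]{CDKSV}, when $\alpha<0$, a minimizing solution that is bounded at $+\infty$ and has a zero satisfies $Y\sim|\alpha|/s$ at $+\infty$ and $Y\sim-r$ at $-\infty$, where $r=\sqrt{|s|/2}$. It remains to bound $w=Y+r$. For $s<0$ we have
\[
w''-qw=\alpha+r'',\qquad\text{where }q=2Y(Y-r)\sim2|s|\ \text{ as }s\to-\infty.
\]
Choose $S\geq2$ so that $q\geq|s|$ and $|\alpha+r''|\leq1$ on $(-\infty,-S]$, and let $K=\max\{2,S|w(-S)|\}$. For any $\delta>0$, the function $b=K/|s|+\delta|s|$ satisfies $b''-qb\leq-1$ on this half-line. Also $b\geq|w|$ at $-S$ and near $-\infty$, so $|w|\leq b$ by the maximum principle. Letting $\delta\to0$ gives \eqref{eqAsym}.
\end{proof}

\end{document}
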